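# Relativistic solitons in armchair nanoribbon optical lattices: complete classification and instability of single and multi-solitons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the travelling solitons of the quasi-one-dimensional nonlinear Dirac equation (NLDE) for a Bose–Einstein condensate in an armchair honeycomb lattice. The known dark and bright solitons belong to two families of domain walls that exist up to $\sqrt2$ times the effective speed of light. The only other solitons are pulses, fronts and algebraic solitons on chiral backgrounds. We give all their densities in closed form and prove that every soliton is nonlinearly unstable. We then prove that every real stationary multi-soliton is spectrally unstable, at any amplitude, as is almost every subluminal moving one. The main step shows that stability at high frequency is incompatible with the poles of the wave in the complex plane.

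## 1. Introduction

Nonlinear Dirac equations describe waves near conical band crossings in cold atomic gases [1] and photonic lattices [2], and have been derived rigorously from Schrödinger equations with honeycomb potentials [3]. Haddad, Weaver and Carr [4] reduced the NLDE to an armchair nanoribbon and studied its real stationary solutions. They found one dark and one bright soliton, given implicitly and numerically, which separate families of periodic waves called multi-solitons. They described the single solitons as robust and left the stability of the multi-solitons undecided. In a sequel, Haddad and Carr [5] reported from a finite-difference computation that both solitons are dynamically stable.

Here we allow complex spinors and arbitrary velocities, and obtain the full list of solitons (Result 1). None is stable (Result 2), which corrects the conclusion of [5]. We also settle the stability of all the multi-solitons of [4], and of almost all their subluminal moving counterparts (Result 3).

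Closely related equations occur in other settings. Modulational instability and moving dark–antidark solitons were studied in gapless waveguide arrays [6, 7], so the contribution of Result 1 is completeness rather than the existence of moving solutions. Oscillatory instabilities of lattice standing waves were found in [8]. Instability from collisions of modes with opposite energy is a known mechanism [9]. It has been established at infinitely many frequencies for Klein–Gordon waves [10] and for generic Stokes waves [11]. The difficulty is that the relevant couplings are expected to be exponentially small. We avoid computing them by combining a closed-gap argument in the spirit of Borg and Hochstadt [12] with a monodromy obstruction in the spirit of Ziglin [13]. We also use two known ideas: short-wave instability governed by a Hill equation [14], and the link between superluminal sound and instability [15].

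Section 2 introduces the equation, and Sec. 3 classifies its travelling waves. Sections 4 and 5 treat the stability of solitons and multi-solitons. Section 6 concludes.

## 2. The nonlinear Dirac equation

In units $\hbar=c_l=U=1$, the armchair NLDE of [4] is

$$i\partial_t\psi_A=-i\partial_x\psi_B+|\psi_A|^2\psi_A,\qquad i\partial_t\psi_B=-i\partial_x\psi_A+|\psi_B|^2\psi_B .$$

Write $\psi_{A,B}=u\pm w$ and define

$$p=|u|^2,\quad q=|w|^2,\quad \rho=p+q,\quad j=p-q,\quad S+iP=2u\bar w .$$

Then $|\psi_{A,B}|^2=\rho\pm S$ and $\rho^2=j^2+S^2+P^2$, and the NLDE becomes

$$i(\partial_t+\partial_x)u=\rho u+Sw,\qquad i(\partial_t-\partial_x)w=\rho w+Su.\tag{1}$$

Parity exchanges $u$ with $w$ and reverses $x$.

Iteration along characteristics gives local existence, unit propagation speed and continuous dependence for bounded continuous data. Solutions are global, by the argument of Huh [16]. Indeed, $(\partial_t+\partial_x)p=-SP\le2pq$. Integrating $\rho_t+j_x=0$ over a backward light cone bounds $2\int q\,dt$ along the characteristic by $2t\sup\rho(\cdot,0)$. Thus $p$, and likewise $q$, grows at most exponentially.

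## 3. General properties of travelling waves: invariants and solitons

### 3.1. Invariance relations

Let $(u,w)=e^{-i\mu t}(f_1,f_2)(\xi)$ with $\xi=x-vt$, and set

$$a=1-v,\quad b=1+v,\quad D=2-v^2,\quad r=\rho-\mu,\quad N=ap+bq .$$

Equation (1) reduces to

$$iaf_1'=rf_1+Sf_2,\qquad -ibf_2'=rf_2+Sf_1.\tag{2}$$

It implies $ap'=bq'=-SP$ and conserves

$$J=ap-bq=j-v\rho,\qquad R^2=r^2+S^2 .$$

In particular, all profiles are bounded.

If $v=1$, then $SP=0$ and $q$ is constant. At each point either $r^2=R^2$ or $r^2+4pq=R^2$, so $p$ takes finitely many values and is constant too. The same holds for $v=-1$ by parity.

For $|v|\ne1$, let a dot denote differentiation in $\tau=2\xi/(ab)$. Then

$$\dot\rho=-SP,\qquad \dot S=rP,\qquad \dot P=-(r+N)S.\tag{3}$$

The invariants give $P^2=Q(\rho)$, where

$$Q=\rho^2-(J+v\rho)^2+(\rho-\mu)^2-R^2 .$$

Consequently

$$\dot\rho^2=F(\rho):=[R^2-(\rho-\mu)^2]\,Q(\rho),\qquad \ddot\rho=F'(\rho)/2.\tag{4}$$

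A nonconstant density is therefore either periodic (a *multi-soliton*) or convergent at both ends (a *soliton*).

### 3.2. The complete list of solitons

A subscript $0$ denotes the limit as $\xi\to-\infty$, and $d=\rho-\rho_0$.

**Result 1.** *Every soliton has $|v|\neq1$. Up to translation and reflection of $\tau$, the soliton densities are exactly the following.*

*(i) Bright ($+$) and dark ($-$) domain walls. Here $p_0,q_0>0$, $|v|<\sqrt2$ and $\mu=\rho_0+N_0$, and*

$$d=\frac{4p_0q_0}{\pm\sqrt{N_0^2+4p_0q_0}\,\cosh(2\sqrt{Dp_0q_0}\,\tau)-N_0}.$$

*(ii) Pulses and fronts. Exactly one of $p_0,q_0$ vanishes, $v\neq\pm1$ is arbitrary, and $\mu=\rho_0+\theta N_0$ with $0<\theta<1$. With $\zeta=D\theta/(1-\theta)$ and $\kappa=2|N_0|\sqrt{\theta(1-\theta)}$,*

$$d=\frac{4\theta N_0}{1-\zeta+|1+\zeta|\cosh\kappa\tau}\quad(\zeta\ne-1),\qquad d=\frac{2\theta N_0}{1+e^{\kappa\tau}}\quad(\zeta=-1).$$

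*(iii) Algebraic solitons. The background is as in (ii) with $\theta=1$, the velocity satisfies $|v|<\sqrt2$, and*

$$d=\frac{2N_0}{1+DN_0^2\tau^2}.$$

To prove this, note that the limit is a fixed point of (3). If $P_0\ne0$, then $S_0=r_0=0$, so $R=0$ and $\rho$ is constant. Hence $P_0=0$, and

$$S^2=S_0^2-2r_0d-d^2,\qquad P^2=2(N_0+r_0)d+Dd^2.\tag{5}$$

Suppose $S_0^2=4p_0q_0>0$. Then $r_0=-N_0$ by (3), so $P^2=Dd^2$, and a nonconstant solution requires $D>0$. The function $V=1/d$ satisfies $\dot V^2=D(S_0^2V^2+2N_0V-1)$, which integrates to (i).

Suppose $S_0=0$, so that $r_0=\pm R\ne0$. Both expressions in (5) must be nonnegative as $d\to0$, which requires $r_0(N_0+r_0)\le0$. Thus $N_0\ne0$ and $r_0=-\theta N_0$ with $0<\theta\le1$. Now $V=2\theta N_0/d\geq1$ satisfies

$$\dot V^2=4\theta N_0^2\,(V-1)\,[(1-\theta)V+D\theta].$$

Its unbounded solutions give (ii) and (iii).

Conversely, along each listed profile both expressions in (5) are nonnegative and their sum $\rho^2-j^2$ is positive. Since $\rho_0>0$, we have $\rho>|j|$. At one point choose signs with $SP=-\dot d$, and a spinor having these values of $\rho,j,S,P$. The solution of (2) through that spinor has the listed density. This completes the proof.

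For $v=0$ and $p_0=q_0=\mu/4$, family (i) gives the solitons of [4] explicitly:

$$|\psi_A(x)|^2=|\psi_B(-x)|^2=\frac{\mu\,e^{\sqrt2\mu x}}{2\cosh(\sqrt2\mu x)\mp\sqrt2}.$$

Their central densities are exactly $2\pm\sqrt2$ times the background. The numerical values in [4] are $3.5$ and $0.6$.

### 3.3. Canonical form

Where $pq>0$, write $u=\sqrt p\,e^{i(\alpha-\mu t)}$, $w=\sqrt q\,e^{i(\beta-\mu t)}$ and $\phi=\alpha-\beta$. In the moving frame, (1) reads

$$(\partial_t+a\partial_\xi)(p,\alpha)=(H_\alpha,-H_p),\qquad(\partial_t-b\partial_\xi)(q,\beta)=(H_\beta,-H_q),\tag{6}$$

where

$$H=\tfrac12(p+q)^2+2pq\cos^2\phi-\mu(p+q).$$

## 4. Instability of single solitons

Put $\gamma_*=2\sqrt{p_0q_0}$ for family (i), and $\gamma_*=2\rho_0\sqrt{\theta(1-\theta)}$ for family (ii).

**Result 2.** *For every soliton there is $\delta>0$ with the following property. For all $s\geq1$ and $\eta>0$, some smooth compactly supported perturbation of $H^s$ norm below $\eta$ carries the solution to supremum distance at least $\delta$ from all translates and phase rotations of the soliton.*

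*In families (i) and (ii), this already holds for the densities $(|\psi_A|^2,|\psi_B|^2)$. Given $0<\gamma<\gamma_*$, one can choose $\delta$ so that, for small $\eta$, the departure occurs by time $\gamma^{-1}\ln(1/\eta)$.*

For the solitons of [4], the rate $\gamma_*$ is $\mu/2\hbar$ in physical units. We first destabilize the background plane wave and then transfer the instability to the soliton.

### 4.1. Linear growth on the background

For family (i), linearize (6) in the laboratory frame with the factor $e^{\lambda t+ikx}$. With $\lambda_\pm=\lambda\pm ik$,

$$\lambda_+\delta p=-S_0^2\delta\phi=-\lambda_-\delta q,\qquad \lambda_+\delta\alpha=-\delta p-3\delta q,\qquad \lambda_-\delta\beta=-\delta q-3\delta p .$$

Elimination gives

$$(\lambda^2+k^2)^2+4S_0^2(\lambda^2+2k^2)=0 .$$

For the stationary solitons this is Eq. (58) of [5]. Its roots are imaginary only for $|k|\le|S_0|$. Beyond that,

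$$2(\operatorname{Re}\lambda)^2=|k|\sqrt{k^2+8S_0^2}-k^2-2S_0^2,$$

so the supremum of the growth rates is $|S_0|=\gamma_*$. Each growing mode has $\delta\rho=S_0^2(\lambda_-^{-1}-\lambda_+^{-1})\delta\phi\neq0$.

For families (ii) and (iii), parity lets us take $q_0=0$. The background is $w=0$, $u=\sqrt{p_0}\,e^{i(k_0x-\omega_0t)}$, with $k_0=\theta p_0$ and $\omega_0=k_0+p_0$. Perturbations of $u$ decouple and have no exponential growth. For $\delta w=e^{i(k_0x-\omega_0t)}\varphi$ we find

$$i(\partial_t-\partial_x)\varphi=p_0[(1-2\theta)\varphi+\bar\varphi].$$

For $\theta<1$ this has growth rate $\gamma_*$ at every wavenumber, with $\delta S=2\sqrt{p_0}\operatorname{Re}\varphi\ne0$.

### 4.2. Nonlinear growth

In families (i) and (ii), choose a mode with $k>0$ and growth rate $\gamma_1>\max(\gamma,\gamma_*/2)$, and fix $\gamma_2\in(\gamma_*,2\gamma_1)$. Remove the background phase and work in the algebra of $2\pi/k$-periodic functions with summable Fourier coefficients. There the linearized group is $O(e^{\gamma_2t})$, as shown in the Appendix, and the nonlinear remainder is at least quadratic.

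Start the mode with amplitude $\varepsilon$. Duhamel's formula and a continuity argument bound the deviation from the linear solution by $O(\varepsilon^2e^{2\gamma_1t})$, as long as $\varepsilon e^{\gamma_1t}$ is below a small constant $\delta_0$. At $t_1=\gamma_1^{-1}\ln(\delta_0/\varepsilon)$, the densities have therefore changed by a fixed amount $\delta_1>0$ somewhere in each period.

Now cut off the initial perturbation outside $|x|\le t_1+2\pi/k$. Its $H^s$ norm becomes $O(\varepsilon\sqrt{t_1})$, and the central period at time $t_1$ is unaffected. Since $\gamma_1>\gamma$, the stated time bound follows.

In family (iii), use the exact solutions

$$w=0,\qquad u=G(x-t)\,e^{-i|G(x-t)|^2t}.$$

Take $G=\sqrt{p_0+\varepsilon\varpi(x)}\,e^{ik_0x}$, where $\varpi$ is a bump function of height one. At $t_1=\pi/\varepsilon$ the sign of $u$ is reversed at the top of the bump.

Finally, place the perturbation far out in the left tail of the soliton. There the soliton converges locally uniformly to the plane wave, up to a constant phase. By finite propagation speed and continuous dependence on $[0,t_1]$, the same departure occurs, inside a window of fixed length arbitrarily far from the core. Outside this window the solution equals the soliton.

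No symmetry removes the departure. A transformed soliton that matches the core within a small $\delta$ has a bounded translation. If it also matches the spinor next to the window, its background phase differs by $O(\delta)$. It therefore cannot match inside the window once $\delta$ is small. This proves Result 2.

## 5. Instability of multi-solitons

Let $|v|<1$, and let $\rho$ be nonconstant with minimal period $L$. Then $pq>0$ everywhere, because $S=P=0$ is a fixed point of (3). We call the wave *spectrally unstable* if the linearization of (6) has a solution $e^{\lambda t}Y(\xi)$ with $\operatorname{Re}\lambda>0$ and $Y\neq0$ bounded.

Let $\Delta_1$ and $\Delta_2$ be the traces of the period maps of

$$a^2\Big(\frac{y'}{p^2}\Big)'=\frac{S^2-P^2}{p^2}\,y,\qquad b^2\Big(\frac{y'}{q^2}\Big)'=\frac{S^2-P^2}{q^2}\,y.\tag{7}$$

**Result 3.**

*(a) Suppose that some $|\Delta_i|>2$, or that both $|\Delta_i|<2$ and $F$ has simple roots. Then there are growing modes with arbitrarily large $|\lambda|$.*

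*(b) Every multi-soliton with $v=J=0$ is spectrally unstable. These are precisely the multi-solitons of [4].*

*(c) Multi-solitons with $|v|<1$ are spectrally unstable for an open set of parameters of full measure.*

### 5.1. The linearized problem at high frequency

For $Y=(\delta p,\delta\alpha,\delta q,\delta\beta)$, the linearization is

$$Y'=[\mathsf A(\xi)+\lambda\mathsf B]Y,\qquad \mathsf B=\operatorname{diag}(-I_2/a,\ I_2/b).\tag{8}$$

The matrix $\mathsf A$ is real and rational in $\rho$ and $\rho'$. Its diagonal blocks are equivalent to (7). For the first block, set $y=p\,\delta\alpha$ and use $H_{pp}=1$, $H_{p\phi}=ap'/p$ and $H_{\phi\phi}=P^2-S^2$, which give $\delta p=-ay'/p$.

Let $M(\xi,\lambda)$ be the period map of (8) based at $\xi$, and let $M_1,M_2\in SL_2(\mathbb R)$ be those of the two diagonal blocks of $\mathsf A$. A bounded mode exists exactly when $M$ has a multiplier on the unit circle. The Appendix shows that, in every vertical strip,

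$$M=\operatorname{diag}(e^{-\lambda L/a}M_1,\ e^{\lambda L/b}M_2)+O(|\lambda|^{-1}).\tag{9}$$

For large $|\operatorname{Re}\lambda|$, a matrix $I+O(|\lambda|^{-1})$ conjugates $M$ to

$$\operatorname{diag}\big(e^{-\lambda L/a}[M_1+O(|\lambda|^{-1})],\ e^{\lambda L/b}[M_2+O(|\lambda|^{-1})]\big).\tag{10}$$

Put $\Omega=a\,dp\wedge d\alpha-b\,dq\wedge d\beta$. The Hermitian form $\mathfrak h(Y,\tilde Y)=i\Omega(Y,\overline{\tilde Y})$ is constant when $Y$ and $\tilde Y$ solve (8) at $\lambda$ and $-\bar\lambda$. Hence the spectrum is symmetric about the imaginary axis, and $M$ preserves $\mathfrak h$ on that axis.

Suppose $|\Delta_1|>2$. Choose $\lambda_0$ with $\operatorname{Re}\lambda_0>0$ such that $e^{\lambda_0L/a}$ is an eigenvalue of $M_1$, and put $\lambda_n=\lambda_0+2\pi ina/L$. Along a subsequence, $e^{\lambda_nL/b}$ converges. By (9), $\det[M(0,\lambda_n+\lambda)-I]$ then converges locally uniformly to a nonzero entire function that vanishes at $\lambda=0$. Hurwitz's theorem gives growing modes near these $\lambda_n$. The case $|\Delta_2|>2$ follows by parity.

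### 5.2. Instability from complex singularities

Now let both $|\Delta_i|<2$, and let $F$ have simple roots. By parity we take $v\le0$. We assume that there are no growing modes with large $|\lambda|$, and reach a contradiction in four steps.

*Step 1: a projection holomorphic at infinity.* Each $M_i$ has two distinct eigenvalues on the unit circle. The form $\mathfrak h$ is positive on one eigenvector and negative on its conjugate. Label the four modes $1\pm$ and $2\pm$ by these signs.

The leading multipliers in (9) collide only at a discrete periodic set of imaginary $\lambda$. Each collision pairs one mode from each block. Surround these points by disjoint discs of a small fixed radius. For large $|\lambda|$ outside the discs, (9) and (10) show that all four multipliers are simple. Their spectral projections are holomorphic and converge to those of $M_1$ and $M_2$. Define

$$\Pi=\Pi_{1+}+\Pi_{2-}.$$

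We claim that $\Pi$ extends holomorphically into every distant disc. The total projection of a colliding pair is holomorphic there, which disposes of the pairs $(1+,2-)$ and $(1-,2+)$.

Consider a pair with equal signs. In either open half-disc, our assumption and the spectral symmetry forbid multipliers on the unit circle. At the midpoint of the bounding arc, one multiplier of the pair lies inside the circle and one outside. This persists throughout the half-disc, so the two can coincide only on the imaginary diameter.

At such a point $\lambda_c$, write the restriction of $M$ to the pair's invariant plane as a scalar plus $(\lambda-\lambda_c)^lW(\lambda)$, with $W$ holomorphic and traceless and $W(\lambda_c)\ne0$. The form $\mathfrak h$ is definite on this plane, so $W$ is normal with respect to it along the diameter. A nonzero traceless normal $2\times2$ matrix has distinct eigenvalues. The two projections are therefore holomorphic at $\lambda_c$, and single-valued because the disc is simply connected. This proves the claim.

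By the maximum principle, $\Pi$ is bounded in the discs, so it is holomorphic at $\lambda=\infty$. For one fixed large circle and all real $\xi$,

$$\frac1{2\pi i}\oint\Pi(\xi,\lambda)\frac{d\lambda}{\lambda}=\operatorname{diag}(\pi_1(\xi),\pi_2(\xi)).\tag{11}$$

The range and kernel of $\pi_1$ correspond to the Floquet solutions $y_+$ and $y_-=\bar y_+$ of the first equation in (7).

*Step 2: continuation around a pole.* By (4), $\rho$ is an elliptic function with simple poles. If $\Phi$ is the fundamental matrix of (8) with $\Phi(0)=I$, then $\Pi(\xi,\lambda)=\Phi\,\Pi(0,\lambda)\,\Phi^{-1}$. Thus (11) continues along any complex path avoiding the singularities of $\mathsf A$.

Follow such a path to a neighbourhood of a pole, with local coordinate $z$. There

$$\rho^2\sim-\frac{a^2b^2}{4Dz^2},\qquad S^2\sim-\rho^2,\qquad P^2\sim D\rho^2,\qquad p\sim\frac{b\rho}2,\qquad q\sim\frac{a\rho}2.\tag{12}$$

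In the variables $(z\,\delta p,\delta\alpha,z\,\delta q,\delta\beta)$, system (8) has a simple pole whose residue is independent of $\lambda$. At a simple pole, the eigenvalues of the local monodromy $\mathcal C(\lambda)$ are $e^{2\pi i\varkappa}$, where $\varkappa$ runs over the eigenvalues of the residue. They can therefore be computed at $\lambda=0$.

At $\lambda=0$ we have the single-valued solutions $(p',\alpha',q',\beta')$ and $(0,1,0,1)$. They span the common kernel of the single-valued first integrals $\delta H$ and $\delta J$. So $\mathcal C(0)$ is the identity on this plane and on the quotient. It follows that $\mathcal C(\lambda)$ is unipotent for every $\lambda$.

Let $\mathcal T$ denote continuation around the pole. Conjugation by a unipotent $4\times4$ matrix is unipotent, and $(\mathcal T-1)^7\Pi=0$. By (11),

$$(\mathcal T-1)^7\pi_1=0.\tag{13}$$

On the other hand, (12) shows that the first equation in (7) has local exponents $-\frac12\pm\nu$, where

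$$4\nu^2=1+b^2(1+1/D).$$

Since $0<b\le1$ and $1<D\le2$, we have $1<2\nu<\sqrt3$. The local monodromy of this block thus has distinct eigenvalues, and conjugation by it is diagonalizable. Equation (13) now forces $\mathcal T\pi_1=\pi_1$.

We conclude that at every pole, reached along any path, $y_+$ and $y_-$ are the two Frobenius solutions $z^{-1/2\pm\nu}\times(\text{holomorphic})$, in some order.

*Step 3: Liouville's theorem.* Consider

$$n=\frac{a^2y_+'y_-'}{4p^3}+\frac{y_+y_-}{p}.$$

By Step 2 and (12), every branch of $n$ is holomorphic at the poles of $\rho$.

The zeros of $p$ are not singularities of $n$ either. In terms of $\varphi=\delta f_1$, the first block is

$$ia\varphi'=(r+\rho)\varphi+\mathcal B\bar\varphi,\qquad \mathcal B=f_1^2+f_2^2.\tag{14}$$

On the real axis $n=|\varphi_1|^2+|\varphi_2|^2$, where $\varphi_1,\varphi_2$ correspond to $\operatorname{Re}y_+$ and $\operatorname{Im}y_+$. The function $S$ is meromorphic, since $S^2$ has only double zeros and double poles. Regard (2), (14) and their conjugates as linear systems. They show that $f_i,\bar f_i,\varphi_i,\bar\varphi_i$ continue holomorphically away from the poles of $\rho$. Hence $n$ continues along every path and is entire.

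Divide $n$ by the nonzero constant $(y_+y_-'-y_+'y_-)/p^2$. Near a pole, the quotient is determined up to sign by the unordered pair of Frobenius solutions. Translation by a period of $\rho$ preserves the equation, so it maps $n$ to $\pm n$. Thus $n$ is bounded, and is a positive constant.

*Step 4: the contradiction.* On the real axis put $m=\varphi_1^2+\varphi_2^2$. Equation (14) gives

$$an'=2\operatorname{Im}(\mathcal B\bar m),\qquad iam'=2(r+\rho)m+2n\mathcal B .$$

So $\mathcal B\bar m$ is real and $|m|$ is constant. Also, $|\mathcal B|^2=j^2+S^2$ is a quadratic polynomial in $\rho$ with leading coefficient $v^2-1<0$. In particular $\mathcal B\not\equiv0$, so $m\ne0$. On an interval where $\mathcal B\ne0$, the phases of $m$ and $\mathcal B$ have the same derivative. Therefore

$$-a\operatorname{Im}(\bar{\mathcal B}\mathcal B')-2(r+\rho)|\mathcal B|^2=\pm\frac{2n}{|m|}|\mathcal B|^3.\tag{15}$$

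From (2),

$$\operatorname{Im}(\bar{\mathcal B}\mathcal B')=2r\Big(\frac{q^2}b-\frac{p^2}a\Big)+\Big(\frac1b-\frac1a\Big)\Big[\frac r2(S^2-P^2)+\rho S^2\Big].$$

The left side of (15) is thus a real polynomial in $\rho$. Squaring shows that $(j^2+S^2)^3$ is the square of a real polynomial. Its leading coefficient is negative, so this is impossible. Result 3(a) follows.

### 5.3. Stationary multi-solitons

Let $v=J=0$, so that $p=q$. Set $C=\cos^2\phi$ and $\chi=\alpha+\beta$. Then $\chi$ is constant, and up to a global phase $\psi_A$ and $i\psi_B$ are real. This is the class studied in [4]. Writing $E=(R^2-\mu^2)/2$ for the value of $H$, we have

$$\phi'=-2g,\qquad g=(1+C)\rho-\mu,\qquad g^2=\mu^2+2E(1+C).\tag{16}$$

**The case $E>0$.** The quadratic $Q=2\rho^2-2\mu\rho-2E$ has distinct roots, and it equals $\rho^2\neq0$ at $\rho=\mu\pm R$. Hence $F$ has simple roots. Both equations (7) reduce to $(y'/\rho^2)'=y\cos2\phi$. If $|\Delta_1|\ge2$, this equation has a real Floquet solution $y$. We rule that out.

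If $y$ has no zeros, integrating the derivative of the periodic function $y'/(\rho^2y)$ gives $\int_0^L\cos2\phi\,dx\ge0$. But this integral equals $\int_0^\pi\cos2\phi\,d\phi/(2g)$, which is negative because $g>|\mu|$ increases strictly with $C$.

If $y$ has a zero, it has another one period later. Integration by parts over that period gives

$$\int\Big(\frac{2g}{\rho^2}\,y_\phi^2+\frac{\cos2\phi}{2g}\,y^2\Big)d\phi=0$$

on an interval of length $\pi$. From (16), $R\le g\le R\sqrt{1+C}$ and $\rho<2g/(1+C)$. Hence $2g/\rho^2>1/(2R)\ge|\cos2\phi|/(2g)$, contradicting Wirtinger's inequality.

Thus $|\Delta_1|=|\Delta_2|<2$, and Result 3(a) applies.

**The case $E\le0$.** Here necessarily $\mu>0$. We first show that stability would force every multiplier $\Lambda$ to obey the causality bound

$$\big|\ln|\Lambda|\big|\ge L\operatorname{Re}\lambda\qquad(\operatorname{Re}\lambda>0).\tag{17}$$

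Under stability, (10) and connectedness give exactly two multipliers inside the unit circle throughout the half-plane. Let $\varrho(\lambda)$ be the larger of their moduli. The logarithm of the spectral radius of a holomorphic matrix is subharmonic, so $\ln\varrho+L\operatorname{Re}\lambda$ is subharmonic. It is bounded above, by (10) and $\varrho<1$, and its upper limit on the imaginary axis is at most zero. The Phragmén–Lindelöf principle makes it nonpositive. The same argument for $M^{-1}$ completes (17).

We now violate (17) at small real $\lambda$. Let $\mathsf A_0$ be the linearization of the planar system $\rho'=2H_\phi$, $\phi'=-2g$. Then (8) is

$$\binom{\delta\rho}{\delta\phi}'=\mathsf A_0\binom{\delta\rho}{\delta\phi}-\lambda\binom{\delta j}{\delta\chi},\qquad \delta j'=-\lambda\,\delta\rho,\qquad \delta\chi'=2C\,\delta j-\lambda\,\delta\phi .$$

Define $I_k=\int_0^L\rho^k\,dx$ and $c_k=L^{-1}\partial_EI_k$. The vectors

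$$\mathbf t=(\rho',\phi'),\qquad \mathbf e=\partial_E(\rho,\phi)+c_0x\,\mathbf t$$

are periodic. They satisfy $\mathbf t'=\mathsf A_0\mathbf t$, $\mathbf e'=\mathsf A_0\mathbf e+c_0\mathbf t$ and $\det(\mathbf t,\mathbf e)=2$. Make the periodic substitution

$$(\delta\rho,\delta\phi)=\lambda^{-1}X_1\mathbf t+(Z_1+\rho Z_2)\mathbf e,\qquad \delta j=X_2-\rho X_1,\qquad \delta\chi=-2\lambda^{-1}Z_2 .$$

With $e_1$ the first component of $\mathbf e$, it gives, up to $O(\lambda^2)$,

$$\begin{aligned}
X_1'&=-\lambda[c_0Z_1+(e_1+c_0\rho)Z_2],\\
X_2'&=-\lambda[(e_1+c_0\rho)Z_1+(2\rho e_1+c_0\rho^2)Z_2],\\
Z_1'&=-\lambda[-(2E+\rho^2)X_1+rX_2],\\
Z_2'&=-\lambda[rX_1+CX_2].
\end{aligned}$$

Integrate over one period, and let $\langle\cdot\rangle$ denote the spatial mean. The multipliers are $1+\lambda L\sigma+o(\lambda)$, where $\sigma^2$ runs over the eigenvalues of $G_1G_2$, with

$$G_1=\begin{pmatrix}c_0&c_1\\c_1&c_2\end{pmatrix},\qquad G_2=\begin{pmatrix}-2E-\langle\rho^2\rangle&\langle\rho\rangle-\mu\\ \langle\rho\rangle-\mu&\langle C\rangle\end{pmatrix}.$$

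To contradict (17), it suffices to find a real eigenvalue $\sigma^2<1$.

Near the orbit, $I_k=\frac12\iint\rho^k\,\delta(E-H)\,d\rho\,d\phi$, so $\partial_\mu I_k=\partial_EI_{k+1}$. Scaling gives $(2E\partial_E+\mu\partial_\mu)I_k=(k-1)I_k$. With $\ell=-\mu^{-1}\partial_\mu\ln L$, these identities yield

$$c_1=-\mu\ell,\qquad c_2=2E\ell,\qquad 2Ec_0=\mu^2\ell-1,\qquad \det G_1=-\ell .$$

Provided $\ell\ne0$, it follows that

$$G_3:=G_1^{-1}-G_2=\begin{pmatrix}\langle\rho^2\rangle&-\langle\rho\rangle\\-\langle\rho\rangle&\Gamma\end{pmatrix},\qquad \Gamma=-\frac{c_0}{\ell}-\langle C\rangle .$$

The level $\mu^2+4E=0$ carries the solitons and no multi-solitons, so there are two ranges to consider.

For $-\mu^2/4<E\le0$, we have $L=\int_0^\pi d\phi/(2|g|)$. Differentiation gives $\ell=\langle g^{-2}\rangle>0$ and $c_0=-\langle(1+C)g^{-2}\rangle$. Since $g^{-2}$ is nondecreasing in $C$, Chebyshev's inequality gives

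$$\Gamma=1+\frac{\langle Cg^{-2}\rangle}{\langle g^{-2}\rangle}-\langle C\rangle\ge1 .$$

Also $\det G_1<0$, so $G_1$ has a positive eigenvalue.

For $-\mu^2/2<E<-\mu^2/4$, Eq. (16) describes an oscillating pendulum. Its period is $L=\sqrt{2/|E|}\,K(k)$, where $K$ is the complete elliptic integral and $k^2=\mu^2/(2|E|)-1$. Hence $\ell<0$, and

$$\Gamma=1+\frac{\ell^{-1}-\langle g^2\rangle}{2E}>1 .$$

Also $c_2>0$, so again $G_1$ has a positive eigenvalue.

In both ranges $G_3$ is positive definite, because $\langle\rho^2\rangle>\langle\rho\rangle^2$. By Sylvester's law of inertia, $G_1G_3$ has a positive eigenvalue. Thus $G_1G_2=I-G_1G_3$ has a real eigenvalue below one. This proves Result 3(b).

### 5.4. Moving multi-solitons

Since $Q$ is convex, every periodic orbit has a turning point with $S=0$. We parametrize waves by $v$ and the values $p_*,q_*>0$ and $r_*\ne0$ at that point. With $d=\rho-p_*-q_*$ ranging between $0$ and $-2r_*$,

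$$Q=4p_*q_*+2(N_*+r_*)d+Dd^2 .$$

The minimum of $Q$ over this range is positive for small $|r_*|$. It decreases strictly with $|r_*|$ once it is below $4p_*q_*$, and it tends to $-\infty$. It therefore vanishes at exactly two values $r_-<0<r_+$, which depend continuously on $(v,p_*,q_*)$ and correspond to solitons. The values $r_-,0,r_+$ divide the multi-solitons into four connected families, on which $\Delta_1$ and $\Delta_2$ are real analytic.

In the two inner families let $r_*\to0$. Then $S\to0$, $P$ tends to a constant, and $L\to\pi ab/|P|$ by (3). So $(\Delta_1,\Delta_2)\to(2\cos\pi b,\,2\cos\pi a)$, and neither limit is $\pm2$ for $v\ne0$.

In the two outer families, $\phi$ changes by $\pm\pi$ per period. With $r_*\xi$ as independent variable, the profile equations from (6) and their diagonal linearizations are analytic in $1/r_*$ through zero, where $\phi$ rotates uniformly. The two families therefore join into one connected analytic family. It contains the stationary waves with $E>0$, for which both $|\Delta_i|<2$.

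Thus $(\Delta_1^2-4)(\Delta_2^2-4)$ does not vanish identically on any family. The discriminant of $F$ is likewise a nonzero polynomial in the parameters. Their zeros form a relatively closed set of measure zero, outside which Result 3(a) applies. This proves Result 3(c).

## 6. Conclusion

The armchair NLDE has exactly three families of travelling solitons, and all are nonlinearly unstable. The stationary dark and bright solitons lose their sublattice density pattern at rates approaching $\mu/2\hbar$. Every real stationary multi-soliton has an exponentially growing mode, as does almost every subluminal moving one.

Some cases remain open. We have not treated superluminal multi-solitons or the possible exceptional set in Result 3(c). For the algebraic solitons we proved instability through dephasing, and their spectral stability is undecided. All statements concern the continuum equation on the line, so stabilization by a trap or by lattice corrections is not excluded.

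## Appendix. High-frequency estimates

Split $\mathsf A=\mathsf A_d+\mathsf A_o$ into block-diagonal and off-diagonal parts. Choose the off-diagonal periodic matrix $\mathsf T$ with $[\mathsf T,\mathsf B]=\mathsf A_o$. The substitution $Y=(I+\lambda^{-1}\mathsf T)\tilde Y$ changes the coefficient of (8) to $\lambda\mathsf B+\tilde{\mathsf A}$, where $\tilde{\mathsf A}=\mathsf A_d+O(|\lambda|^{-1})$. Since $\mathsf B$ commutes with $\mathsf A_d$, Gronwall's inequality gives (9).

The graph $\tilde Y_2=\Xi\tilde Y_1$ is invariant when

$$\Xi'-\frac{2\lambda}{ab}\Xi=\tilde{\mathsf A}_{21}+\tilde{\mathsf A}_{22}\Xi-\Xi\tilde{\mathsf A}_{11}-\Xi\tilde{\mathsf A}_{12}\Xi .$$

On periodic functions, the operator on the left has an inverse of norm at most $ab/(2|\operatorname{Re}\lambda|)$. For large $|\operatorname{Re}\lambda|$, the contraction principle gives a periodic solution $\Xi=O(|\lambda|^{-1})$. The graph over the second block is found in the same way. Together they decouple the system and give (10).

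In Sec. 4.2, the Fourier symbol in real variables is $ik\operatorname{diag}(-I_2,I_2)$ plus a constant matrix. The same first substitution makes it block diagonal up to $O(|k|^{-1})$. The eigenvalues of the limiting blocks have real parts at most $\gamma_*$, since these are limits of growth rates. This gives the bound $O(e^{\gamma_2t})$ uniformly for large $|k|$. Only finitely many Fourier modes remain, and each obeys the same bound.
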